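\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cp}{c_{\parallel}}
\newcommand{\cn}{c_{\nparallel}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Striation for Cahn-Hilliard with arbitrary data]{Striation for the advective Cahn-Hilliard equation with arbitrary initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35K91, 35B40, 76F25}
\keywords{Cahn-Hilliard, shear flow, enhanced dissipation, large data}

\begin{abstract}
We study the Cahn-Hilliard equation on the two- and three-dimensional torus, advected by a parallel flow. Above a threshold on the strength of the flow that does not depend on the initial data, every solution loses its dependence on the streamwise variables at the linear enhanced dissipation rate. It is then shadowed by a solution of the lower-dimensional Cahn-Hilliard equation and converges to a stationary one. This removes the assumption of well-prepared data from earlier results. Among steady flows, the conclusion holds for every Cahn number exactly when the flow has no plateau. For profiles with critical points of order $m$, the rate is $\nu^{m/(m+4)}$, where $1/\nu$ is the amplitude, and this rate cannot be improved.
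\end{abstract}
\maketitle

\section{Introduction and Main Result}

\subsection{The model and prior results}
A binary mixture that separates under a strong shear tends to form bands aligned with the flow \cite{HMMO,Ber}. We prove that, in the Cahn-Hilliard model, this is the fate of every solution.

Let $d\in\{2,3\}$ and $1\le n<d$. We write points of the unit torus $\T^d$ as $(x,y)$, where $x\in\T^n$ is streamwise and $y\in\T^{d-n}$ is transverse. Given a bounded measurable $V=V(t,y)\in\R^n$, the advective Cahn-Hilliard equation is
\begin{equation}\label{ache}
\partial_tc+V\cdot\nabla_xc+\mu\nu\Delta^2c=\nu\Delta f(c),\qquad f(c)=c^3-c,\qquad c(0)=c_0.
\end{equation}
Here $\sqrt\mu$ is the Cahn number and $1/\nu$ is the amplitude of the flow. The cases $(d,n)=(2,1)$, $(3,2)$, $(3,1)$ correspond to shear flows in the plane, planar flows in space (such as helical flows), and unidirectional flows in space. The mean $\langle c\rangle$ is conserved. When $V=0$, the equation is a gradient flow for
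\[
E[c]=\int\frac14(c^2-1)^2+\frac\mu2|\nabla c|^2 ,
\]
but advection feeds this energy at a rate proportional to the amplitude.

The stabilizing mechanism is enhanced dissipation: transport creates small scales, which are damped quickly. For the linear theory we refer to \cite{CKRZ,BCZ,Wei,CZG}. Feng, Feng, Iyer and Thiffeault \cite{FFIT} used it to show that sufficiently mixing flows drive solutions to a constant. A parallel flow cannot do so, since it does not act on functions of $y$. We therefore split
\[
g_\parallel(y)=\int_{\T^n}g(x,y)\,dx,\qquad g_\nparallel=g-g_\parallel ,
\]
and ask whether $\cn$ decays.

Two works are closest to ours. Feng, Feng, Mazzucato and Xu \cite[Theorem 1.1]{FFMX} consider $d=2$ and a steady profile with critical points of order at most $m$. With $\lambda_\nu=\delta_0\nu^{2m/(2m+1)}$, they prove
\begin{equation}\label{old}
\|\cn(t)\|_{L^2}\le20e^{-\lambda_\nu t/4}\|\cn(0)\|_{L^2}\qquad\text{if }\ \|\partial_xc_0\|_{L^2}\le\min\{\lambda_\nu,1\}
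\end{equation}
and if $\nu$ is below a threshold that depends on the data. Feng, Feng, Han, Mazzucato and Qin \cite{FFHMQ} treat $(d,n)=(3,2)$ for time-dependent helical flows with rate $\nu^{1/5}$, again under a $\nu$-dependent smallness condition on the streamwise variation of $c_0$. They point out that unidirectional flows in three dimensions are harder. In both works, smallness serves to control the stretching term in the equation for $\partial_y\cn$. A small-data result for the opposite sign of the cubic term is in \cite{HXZ}.

\subsection{Main result}
We write $\|\cdot\|$ for the $L^2$ norm. Let $S(t,s)$ be the solution operator of $\partial_tw+V\cdot\nabla_xw+\mu\nu\Delta^2w=0$. We call $\tau^*>0$ a \emph{dissipation time} if
\begin{equation}\label{dt}
\|S(s+\tau^*,s)g\|\le\tfrac12\|g\|\qquad\text{for all }s\ge0\text{ and all }g\text{ with }g_\parallel=0.
\end{equation}
Throughout, $c$ is the strong solution with data $c_0\in H^2(\T^d)$ whose mean lies in the physical range $|\langle c_0\rangle|\le1$.

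\begin{thm}\label{main}
There exist $\kappa,C>0$, depending only on $\mu$, such that if $\nu\tau^*\le\kappa$, then the following hold for every $c_0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For all $t\ge C\nu^{-1}(\nu\tau^*)^{1/6}$,
\[
\|\cn(t)\|\le e^{-t/(16\tau^*)}.
\]
\item If $d=2$, then for all $t\ge0$,
\[
\|\cn(t)\|\le e^{C(1+\|c_0\|^4)}\,e^{-t/(8\tau^*)}\|\cn(0)\|.
\]
\item For each $R\ge1$ there is $\kappa_R>0$, depending only on $\mu$ and $R$, such that if $d-n=1$, $\|c_0\|+\|\nabla_xc_0\|\le R$ and $\nu\tau^*\le\kappa_R$, then for all $t\ge0$,
\[
\|\cn(t)\|\le2e^{-t/(8\tau^*)}\|\cn(0)\|.
\]
\item There is a solution $\tilde c(t,y)$ of $\partial_t\tilde c=\nu\Delta_y(f(\tilde c)-\mu\Delta_y\tilde c)$, defined for large $t$, with
\[
\|c(t)-\tilde c(t)\|=O(e^{-t/(32\tau^*)}).
\]
Moreover, $c(t)$ converges uniformly to a stationary solution $c_\infty(y)$ of that equation.
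\end{enumerate}
\end{thm}

The next result identifies the steady flows to which this applies. We say that $V=V(y)$ has a \emph{plateau} if, for some $k\in\Z^n\setminus\{0\}$, the function $k\cdot V$ is a.e.\ constant on a nonempty open set.

\begin{thm}\label{plateau}
Let $V$ be steady and bounded.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $V$ has no plateau, then for every $\mu>0$ there are dissipation times with $\nu\tau^*\to0$ as $\nu\to0$. Hence Theorem \ref{main} applies for $\nu<\nu_0(\mu,V)$.
\item If $V$ has a plateau, there is $\mu_0>0$ such that, for each $\mu<\mu_0$ and all sufficiently small $\nu$, some solution with mean zero has $\|\cn(t)\|\not\to0$.
\end{enumerate}
\end{thm}

Finally, we determine the rate. Let $d-n=1$, $m\ge2$, and let $V\in C^m(\T;\R^n)$ satisfy
\begin{equation}\label{type}
\sum_{j=1}^m|\theta\cdot V^{(j)}(y)|>0\qquad\text{for all }y\in\T\text{ and all unit }\theta\in\R^n.
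\end{equation}
For $d=2$ this says that all critical points have order at most $m$, as in \cite{FFMX}.

\begin{thm}\label{rate}
Assume \eqref{type}. There are $C,\nu_0>0$, depending only on $\mu$, $m$ and $V$, such that the following hold for $\nu<\nu_0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Theorem \ref{main} applies with $\tau^*=C\nu^{-m/(m+4)}$.
\item Suppose that $k\cdot(V(y)-V(y_0))=O(|y-y_0|^m)$ for some $y_0$ and some $k\in\Z^n\setminus\{0\}$; for $d=2$, this means that the order $m$ is attained. Then some solution with mean zero satisfies
\[
\limsup_{t\to\infty}\,e^{C\nu^{m/(m+4)}t}\|\cn(t)\|=\infty .
\]
\end{enumerate}
\end{thm}

\begin{rem}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Theorems \ref{main}(iii) and \ref{rate}(i) contain \eqref{old}, with a faster rate and no smallness condition. In particular, the condition in \eqref{old} is not needed for striation, contrary to what is suggested in \cite[Remark 1.2(d)]{FFMX}. The constants in Theorem \ref{main} do not depend on $V$, so $V$ may vary with $\nu$. For the flows of \cite{FFHMQ}, where $\tau^*\le C\nu^{-1/5}$, we obtain the rate $\nu^{1/5}$ for all data.
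\item Nothing in Theorem \ref{main}(i) depends on $c_0$. Letting the initial time tend to $-\infty$ shows that, for steady $V$ with $\nu\tau^*\le\kappa$, every solution defined for all negative times is independent of $x$. This covers steady states, traveling waves, periodic orbits and the global attractor.
\item The linear rate $\nu^{m/(m+4)}$ is known; see \cite{CZDFM,FSW} and the discussion in \cite{FFHMQ}. We reprove it because Theorem \ref{rate}(ii) needs a refinement. That statement concerns $t\to\infty$ at fixed $\nu$, so it excludes a faster rate even with a prefactor depending on $\nu$ and $c_0$. For second-order linear analogues see \cite{CZD,AB}. The role of plateaus is familiar from quenching \cite{KZ}.
\item We do not determine the optimal dependence of $\kappa$ on $\mu$, or the number of stripes in $c_\infty$. For $(d,n)=(3,1)$ we give no decay estimate before the time in Theorem \ref{main}(i), which is $o(1/\nu)$ as $\nu\tau^*\to0$.
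\end{enumerate}
\end{rem}

The proof of decay never differentiates the equation in $y$. It uses only the energy inequalities for $c$, $\cn$ and $\nabla_xc$, to which transport does not contribute. In three dimensions the $L^2$ bound is supercritical. There we restart from a well-chosen time, as in Leray's proof of eventual regularity \cite{Ler}, and control $\|c\|_{L^\infty}$ with a single streamwise derivative.

Section \ref{s2} collects the a priori estimates. Section \ref{s3} carries out the bootstrap and proves Theorem \ref{main}(i)--(iii). Section \ref{s4} proves part (iv). Theorems \ref{plateau} and \ref{rate} are proved in Section \ref{s5}.

\section{Preliminary estimates}\label{s2}

In Sections \ref{s2}--\ref{s4} we use $\nu t$ as the time variable. With $A=1/\nu$, the equation and the dissipation time become
\begin{equation}\label{res}
\partial_tc+AV\cdot\nabla_xc+\mu\Delta^2c=\Delta f(c),\qquad\tau=\nu\tau^*.
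\end{equation}
In these sections, constants depend only on $\mu$ unless stated otherwise. We set
\[
h=1+\|\Delta c\|^2,\qquad\phi=\nabla_xc,\qquad\beta=\frac1{2\mu}\big(1+3\|c\|_{L^\infty}^2\big)^2 .
\]
Since $|\langle c\rangle|\le1$, we have $\|c\|_{H^2}^2\le Ch$.

The map $c\mapsto\Delta f(c)-AV\cdot\nabla_xc$ is smooth and locally Lipschitz from $H^2$ to $L^2$. Standard parabolic theory therefore gives a unique local solution in $C_tH^2\cap L^2_tH^4\cap H^1_tL^2$, depending smoothly on $c_0$ (compare \cite[Proposition 2.1]{FFIT}). The differential inequalities in the next two proofs exclude blow-up of the $H^2$ norm, so the solution is global.

\begin{lem}\label{L2}
There is $K\ge1$ such that, for $0\le s\le t$,
\[
\|c(t)\|^2\le K\big(1+\min\{\|c_0\|^2,t^{-1}\}\big),\qquad\int_s^th\le K\big(\|c(s)\|^2+t-s\big).
\]
\end{lem}

\begin{proof}
Testing \eqref{res} with $c$ gives
\[
\frac d{dt}\|c\|^2+2\mu\|\Delta c\|^2+6\|c\nabla c\|^2=2\|\nabla c\|^2\le\mu\|\Delta c\|^2+\mu^{-1}\|c\|^2 .
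\]
Let $g=c|c|$ and define $a\in\R$ by $a|a|=\langle g\rangle$. Pointwise, $|c-a|^2\le2|g-\langle g\rangle|$. By Poincar\'e's inequality,
\[
\|c\|^2\le\langle c\rangle^2+\|c-a\|^2\le1+C\|\nabla g\|=1+2C\|c\nabla c\|.
\]
Hence $\frac d{dt}\|c\|^2+\mu\|\Delta c\|^2+\delta\|c\|^4\le C$ for some $\delta>0$. The first bound follows by ODE comparison and the second by integration.
\end{proof}

The next lemma is used only in Sections \ref{s4} and \ref{s5}.

\begin{lem}\label{H2}
Every solution satisfies $\sup_t\|c(t)\|_{H^2}<\infty$. If $\|\cn(t)\|\to0$, then $\limsup_{t\to\infty}\|c(t)\|_{H^2}\le C$, with $C$ depending only on $\mu$.
\end{lem}

\begin{proof}
Let $\sigma=A^2\|V\|_{L^\infty}^2\|\phi\|^2$. Since $\|\phi\|^2\le\|\cn\|\|\Delta c\|$, Lemma \ref{L2} shows that $\int_t^{t+1}\sigma$ is bounded, and tends to zero if $\|\cn\|$ does. Test \eqref{res} with $p=f(c)-\mu\Delta c$. As $V\cdot\phi$ has mean zero,
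\[
\frac{dE}{dt}\le-\|\nabla p\|^2+\sigma^{1/2}\|\nabla p\|\le\sigma .
\]
Next test with $\Delta^2c$. We use $\|\Delta f(c)\|\le C(1+\|c\|_{L^\infty}^2)\|\Delta c\|$ and Agmon's inequality $\|c\|_{L^\infty}^4\le C\|c\|_{H^1}^2\|c\|_{H^2}^2$ to get
\[
\frac{dh}{dt}\le C(1+E)h^2+C\sigma .
\]
Also $E\le C(1+\|c\|^2)h$, so $\int_t^{t+1}(E+h)\le C$ for $t\ge1$ by Lemma \ref{L2}. Both claims follow from the uniform Gr\"onwall lemma \cite[Lemma III.1.1]{Tem}, applied first to $E$ and then to $h$.
\end{proof}

We now show that enhanced dissipation survives any perturbation whose size is controlled on average in time. The splitting into a free solution and a remainder is taken from \cite[Lemma 4.3]{FFMX}.

\begin{lem}\label{lin}
For $w=\cn$ and for $w=\phi$, and for $0\le s\le t$,
\begin{gather}
\|w(t)\|\le\exp\Big(\frac14-\frac{t-s}{4\tau}+5\int_s^t\beta\Big)\|w(s)\|,\label{lin1}\\
\mu\int_s^t\|\Delta w\|^2\le\|w(s)\|^2+2\int_s^t\beta\|w\|^2.\label{lin2}
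\end{gather}
\end{lem}

\begin{proof}
In both cases $w_\parallel=0$ and
\[
\partial_tw+AV\cdot\nabla_xw+\mu\Delta^2w=\Delta g,\qquad\|g\|^2\le2\mu\beta\|w\|^2 .
\]
Indeed, $g=(f(c)-f(\cp))_\nparallel$ in the first case and $g=f'(c)\phi$ in the second. The energy inequality
\[
\frac d{dt}\|w\|^2+2\mu\|\Delta w\|^2\le2\|g\|\|\Delta w\|
\]
gives \eqref{lin2}, as well as
\begin{equation}\label{grow}
\frac d{dt}\|w\|^2\le\frac{\|g\|^2}{2\mu}\le\beta\|w\|^2 .
\end{equation}
Let $b=\int_s^{s+\tau}\beta$ and $r(t)=w(t)-S(t,s)w(s)$, with $S$ in the rescaled time. The function $r$ solves the same equation as $w$, with $r(s)=0$. Hence $\frac d{dt}\|r\|^2\le\beta\|w\|^2$, and \eqref{grow} gives $\|r(s+\tau)\|^2\le(e^b-1)\|w(s)\|^2$. By \eqref{dt} and \eqref{grow},
\[
\|w(s+\tau)\|\le\min\Big\{\tfrac12+\sqrt{e^b-1},\ e^{b/2}\Big\}\|w(s)\|\le e^{-1/4+5b}\|w(s)\|.
\]
In the last step we used the first entry of the minimum for $b\le1/16$ and the second for $b\ge1/16$. Iterating, and using \eqref{grow} on the final interval of length less than $\tau$, we obtain \eqref{lin1}.
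\end{proof}

It remains to estimate $\int\beta$, for which we need the following inequalities.

\begin{lem}\label{interp}
One has
\begin{align}
\|c\|_{L^\infty}^4&\le C\|c\|^2h&&\text{if }d=2,\label{i1}\\
\|c\|_{L^\infty}^4&\le C\|c\|(\|c\|+\|\phi\|)\big(h+h^{1/2}\|\Delta\phi\|\big)&&\text{in all cases},\label{i2}\\
\|c\|_{L^\infty}^4&\le C(\|c\|+\|\phi\|)^{8/3}\big(h+\|\Delta\phi\|^2\big)^{2/3}&&\text{if }d-n=1.\label{i3}
\end{align}
\end{lem}

\begin{proof}
Estimate \eqref{i1} is Agmon's inequality, and it implies \eqref{i2} for $d=2$. For $d=3$, we apply it on the slices where $x_1$ is fixed:
\[
\|c\|_{L^\infty}^4\le C\sup_{x_1}\|c(x_1,\cdot)\|_{L^2(\T^2)}^2\,\sup_{x_1}\|c(x_1,\cdot)\|_{H^2(\T^2)}^2 .
\]
A function $F$ on $\T$ with values in a Hilbert space satisfies $\sup|F|^2\le\|F\|(\|F\|+2\|F'\|)$. Applying this to both factors gives \eqref{i2}.

If $d-n=1$, then
\[
\sum_{k\in\Z^n,\,l\in\Z}(1+|k|)^{-2}(1+|k|+|l|)^{-4/3}\le C\sum_{k\in\Z^n}(1+|k|)^{-7/3}<\infty .
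\]
Put $u=(1-\Delta_x)^{1/2}c$. Cauchy--Schwarz on the Fourier side yields $\|c\|_{L^\infty}\le C\|u\|_{H^{2/3}}\le C\|u\|^{2/3}\|u\|_{H^2}^{1/3}$, which is \eqref{i3}.
\end{proof}

\section{Bootstrap estimates}\label{s3}

In two dimensions no bootstrap is needed.

\begin{proof}[Proof of Theorem \ref{main}\textup{(ii)}]
By \eqref{i1}, $\beta\le C(1+\|c\|^2h)$. Lemma \ref{L2} gives $\int_0^1\beta\le C(1+\|c_0\|^4)$. It also gives $\|c(t)\|^2\le2K$ and $\int_1^t\beta\le Ct$ for $t\ge1$. Thus
\[
5\int_0^t\beta\le C(1+\|c_0\|^4)+C_0t,
\]
where $C_0$ depends only on $\mu$. If $8C_0\tau\le1$, the claim follows from \eqref{lin1}.
\end{proof}

For the other parts, fix $t_*\ge0$ and $P>0$. Our \emph{bootstrap assumption} at a time $t\ge t_*$ is
\begin{equation}\label{H}
\|\phi(s)\|\le P\qquad\text{for }t_*\le s\le t.\tag{H}
\end{equation}

\begin{lem}\label{boot}
Let $\|\phi(t_*)\|\le P/4$ and $0<48\Gamma\tau\le1$. Suppose that, whenever \eqref{H} holds,
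\begin{equation}\label{hyp}
\int_{t_*}^t\beta\le\frac1{100}+\Gamma(t-t_*)+\frac\mu{100P^2}\int_{t_*}^t\|\Delta\phi\|^2 .
\end{equation}
Then $\|\cn(t)\|\le2e^{-(t-t_*)/(8\tau)}\|\cn(t_*)\|$ for all $t\ge t_*$.
\end{lem}

\begin{proof}
Assume \eqref{H} and let $B=\int_{t_*}^t\beta$. By \eqref{lin2}, the last term in \eqref{hyp} is at most $(1+2B)/100$. Therefore
\[
5B\le\frac14+6\Gamma(t-t_*)\le\frac14+\frac{t-t_*}{8\tau}.
\]
For $w=\cn$ and $w=\phi$, \eqref{lin1} now gives $\|w(t)\|\le2e^{-(t-t_*)/(8\tau)}\|w(t_*)\|$. In particular $\|\phi(t)\|\le P/2$, which improves \eqref{H}. By continuity, \eqref{H} holds for all $t\ge t_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\textup{(iii)}]
Take $t_*=0$ and $P=4R$. By Lemma \ref{L2}, $\|c(t)\|\le CR$ and $\int_0^th\le K(R^2+t)$. Under \eqref{H}, estimate \eqref{i3} and Young's inequality give
\[
\beta\le\eta\big(h+\|\Delta\phi\|^2\big)+C_{R,\eta}\qquad\text{for every }\eta>0.
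\]
Choose $\eta=\frac1{100}\min\{\mu P^{-2},K^{-1}R^{-2}\}$. Then \eqref{hyp} holds with $\Gamma$ depending only on $\mu$ and $R$, and Lemma \ref{boot} applies.
\end{proof}

For general data we choose $t_*$ so that all forward averages of $h$ are controlled. This is the idea of the rising sun lemma.

\begin{lem}\label{sun}
For each $T\in(0,1]$ there is $t_*\in[T,2T]$ such that
\[
\int_{t_*}^th\le CT^{-2}(t-t_*)\quad\text{for all }t\ge t_*,\qquad\|\phi(t_*)\|^2\le CT^{-3/2}.
\]
\end{lem}

\begin{proof}
For $t\ge T$, Lemma \ref{L2} gives $\|c(t)\|^2\le2K/T$ and $\int_T^th\le K_1T^{-2}t$, with $K_1=2K^2$. The continuous function
\[
\Phi(t)=\int_T^th-2K_1T^{-2}(t-T)\le K_1T^{-2}(2T-t)
\]
vanishes at $T$ and is negative after $2T$. So it attains its maximum over $[T,\infty)$ at some $t_*\in[T,2T]$. The inequality $\Phi(t)\le\Phi(t_*)$ is the first claim. Letting $t\downarrow t_*$ gives $h(t_*)\le CT^{-2}$, and the second claim follows from $\|\phi\|^2\le\|c\|\|\Delta c\|$.
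\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\textup{(i)}]
Let $T\in(0,1]$ and take $t_*$ from Lemma \ref{sun}. Set $P=C_1T^{-3/4}$, with $C_1\ge1$ so large that $\|\phi(t_*)\|\le P/4$. Recall that $\|c(t)\|\le CT^{-1/2}$ for $t\ge T$. Under \eqref{H}, estimate \eqref{i2} and Young's inequality give
\[
\beta\le CT^{-1/2}P\big(h+h^{1/2}\|\Delta\phi\|\big)\le\frac\mu{100P^2}\|\Delta\phi\|^2+CT^{-1}P^4h .
\]
By Lemma \ref{sun}, \eqref{hyp} holds with $\Gamma=C_2T^{-6}$, where $C_2$ depends only on $\mu$. We now fix $T=(48C_2\tau)^{1/6}$, which is at most $1$ if $\kappa$ is small. For $t\ge8T$, Lemma \ref{boot} yields
\[
\|\cn(t)\|\le CT^{-1/2}e^{-(t-2T)/(8\tau)}\le CT^{-1/2}e^{-T/(4\tau)}\,e^{-t/(16\tau)}.
\]
The factor $CT^{-1/2}e^{-T/(4\tau)}$ tends to zero with $\tau$, so it is at most $1$ if $\kappa$ is small. Returning to the original time variable completes the proof.
\end{proof}

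\section{Convergence to a lower-dimensional solution}\label{s4}

We prove Theorem \ref{main}(iv) by a Lyapunov--Perron argument in a spectral gap. The method comes from the theory of inertial manifolds \cite{MPS,Mik}.

By part (i) and Lemma \ref{H2}, there is $M$, depending only on $\mu$, such that $\|c(t)\|_{L^\infty}\le M$ and $\|\cn(t)\|\le e^{-t/(16\tau)}$ for all $t$ beyond some $t_1$. Let $\tilde f$ agree with $f$ on $[-M-1,M+1]$ and be constant on either side of this interval. Let $L$ be its Lipschitz constant. On $\T^{d-n}$, for $t\ge t_1$,
\[
\partial_t\cp+\mu\Delta^2\cp=\Delta\big(f(\cp)+F\big),\qquad F=f(c)_\parallel-f(\cp),\qquad\|F\|\le Le^{-t/(16\tau)}.
\]

\begin{lem}\label{gap}
If $\kappa$ is small enough, there is $\rho>0$ at distance at least $2L/\mu$ from the spectrum of $-\Delta$ on $\T^{d-n}$ such that $\gamma:=\mu\rho^2\in[\frac1{32\tau},\frac1{20\tau}]$.
\end{lem}

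\begin{proof}
Each eigenvalue is $4\pi^2$ times a sum of two squares. Given $J$, take distinct primes $p_1,\dots,p_J\equiv3\pmod4$. By the Chinese remainder theorem, there is an arithmetic progression of integers $N$ with $N+j\equiv p_j\pmod{p_j^2}$ for $1\le j\le J$. None of these numbers $N+j$ is a sum of two squares. Thus gaps of any prescribed width recur periodically. The range allowed for $\rho$ has length of order $(\mu\tau)^{-1/2}$, so it contains such a gap when $\tau$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\textup{(iv)}]
Let $Y$ be the space of functions $r$ with $e^{\gamma t}r\in L^2(\R\times\T^{d-n})$. We look for $r\in Y$ solving
\begin{equation}\label{LP}
\partial_tr+\mu\Delta^2r=\Delta G,\qquad G=\mathbf 1_{t\ge t_1}\big(\tilde f(\cp+r)-f(\cp)-F\big).
\end{equation}
The map $r\mapsto G$ is $L$-Lipschitz from $Y$ to itself, because $\gamma<1/(16\tau)$. After conjugation by $e^{\gamma t}$, the linear solution map $G\mapsto r$ is a Fourier multiplier in space and time. At an eigenvalue $s$ of $-\Delta$ and a time frequency $\xi$, its modulus is
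\[
\frac s{|i\xi+\mu(s^2-\rho^2)|}\le\frac1{\mu|s-\rho|}\le\frac1{2L}.
\]
The contraction principle therefore gives a solution $r\in Y$.

The energy inequality $\frac d{dt}\|r\|^2\le\|G\|^2/(2\mu)$, integrated from a suitable time in $[t-1,t]$, gives $\|r(t)\|=O(e^{-\gamma t})$. Hence $\|G(t)\|=O(e^{-\gamma t})$ as well. Since $d-n\le2$, we have $\|e^{-\mu s\Delta^2}\Delta\|_{L^2\to L^\infty}\le Cs^{-3/4}$ for $s\le1$. Duhamel's formula on $[t-1,t]$ then shows that $\|r(t)\|_{L^\infty}\to0$.

For large $t$ we thus have $\tilde f(\cp+r)=f(\cp+r)$. So $\tilde c=\cp+r$ is a bounded, hence smooth, solution of the unforced equation, and
\[
\|c-\tilde c\|\le\|\cn\|+\|r\|=O(e^{-t/(32\tau)}).
\]

Every solution of the unforced equation on the torus converges in $L^2$ to a stationary solution. This is the theorem of Rybka and Hoffmann \cite{RH}. It rests on the \L ojasiewicz--Simon inequality, which holds at fixed mean because $E$ is a polynomial on $H^1$ with Fredholm Hessian \cite{Chill}. Hence $c(t)\to c_\infty$ in $L^2$, and the convergence is uniform by Lemma \ref{H2} and interpolation.
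\end{proof}

\section{Steady flows and sharpness}\label{s5}

We return to the time variable of \eqref{ache}. From now on $V$ is steady and constants may depend on $V$. For $k\in\Z^n\setminus\{0\}$ we define, on $L^2(\T^{d-n})$,
\[
\Delta_k=\Delta_y-4\pi^2|k|^2,\qquad H_k=\mu\nu\Delta_k^2+2\pi i\,k\cdot V,\qquad\cL_k=H_k+\nu\Delta_k .
\]
The operator $\cL_k$ is the linearization of \eqref{ache} at $c=0$ in the mode $e^{2\pi ik\cdot x}$.

Wei \cite[Theorem 1.3]{Wei} proved that an m-accretive operator $H$ on a Hilbert space satisfies $\|e^{-tH}\|\le e^{\pi/2-t\Psi(H)}$, where
\[
\Psi(H)=\inf\{\|(H-i\omega)u\|:\ \omega\in\R,\ \|u\|=1\}.
\]
Consequently,
\begin{equation}\label{wei}
3/\Psi\ \text{ is a dissipation time, where }\ \Psi=\inf_{k\ne0}\Psi(H_k).
\end{equation}

Both negative results will follow from the next lemma. Its proof is a version of the classical argument that stable sets are meager \cite{Hen}.

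\begin{lem}\label{slow}
Let $\gamma\ge0$. If some $\cL_k$ has an eigenvalue $z$ with $\re z<\gamma$, then \eqref{ache} has a solution with $\cp\equiv0$ and $\limsup_{t\to\infty}e^{\gamma t}\|c(t)\|>0$.
\end{lem}

\begin{proof}
Let $a=k/(2|k|^2)$, and let $X$ be the space of real $g\in L^2(\T^d)$ with $g(x+a,y)=-g(x,y)$. Its elements satisfy $g_\parallel=0$. Since $f$ is odd, \eqref{ache} preserves $X\cap H^2$. Suppose, for contradiction, that $e^{\gamma t}\|c(t)\|\to0$ for all data in $X\cap H^2$.

Let $U$ be the time-one map on $X$ of the linearization at zero. It is compact, and its complexification has the eigenvalue $e^{-z}$. Choose $r\in(e^{-\gamma},|e^{-z}|)$ such that $U$ has no spectrum of modulus $r$. Then there are an invariant splitting $X=X_+\oplus X_-$ with $X_+\ne\{0\}$, an equivalent norm $|w|=\max\{|w_+|,|w_-|\}$, and $\epsilon>0$, such that
\[
|Uw_+|\ge(r+\epsilon)|w_+|,\qquad|Uw_-|\le(r-\epsilon)|w_-|.
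\]
Let $\mathcal C$ be the open cone $\{|w_+|>|w_-|\}$.

The difference $w=c'-c$ of two solutions solves the linearized equation with forcing $\nu\Delta((c^2+cc'+c'^2)w)$. By the energy estimate, there is $\eta>0$ such that
\[
|w(j+1)-Uw(j)|\le\tfrac\epsilon2|w(j)|
\]
whenever both solutions are bounded by $\eta$ in $L^\infty$ on $[j,j+1]$. If also $w(j)\in\mathcal C$, then $w(j+1)\in\mathcal C$ and $|w(j+1)|\ge r|w(j)|$. For $N\in\mathbb N$, let
\[
F_N=\{c_0\in X\cap H^2:\ \|c(t)\|_{L^\infty}\le\eta\text{ for all }t\ge N\}.
\]
Since $r>e^{-\gamma}$, any two solutions starting in $F_N$ must have $w(N)\notin\mathcal C$.

The sets $F_N$ are closed in $H^2$. They cover $X\cap H^2$, by Lemma \ref{H2} and interpolation. By Baire's theorem, some $F_N$ has an interior point $c_0$. Taking difference quotients at $c_0$, we see that the time-$N$ map of the linearization along the solution $c$ sends $X\cap H^2$ into the complement of $\mathcal C$. Its range is therefore not dense, and so is orthogonal to some nonzero $\psi_N\in X$.

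Solve the adjoint equation backward from $\psi(N)=\psi_N$:
\[
-\partial_t\psi-V\cdot\nabla_x\psi+\mu\nu\Delta^2\psi=\nu f'(c)\Delta\psi .
\]
The solution stays in $X$, and $\psi(0)$ is orthogonal to $X\cap H^2$. Hence $\psi(0)=0$. But $\|\partial_t\psi-\mu\nu\Delta^2\psi\|\le C\|\Delta\psi\|$, and by backward uniqueness \cite[Lemma III.6.2]{Tem} a solution of this inequality that vanishes at $t=0$ vanishes on $[0,N]$. This contradicts $\psi_N\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{plateau}]
(i) We use a compactness argument in the spirit of \cite{CKRZ}. By \eqref{wei}, it suffices to show that $\Psi/\nu\to\infty$. Otherwise there are $\nu_j\to0$, $k_j\ne0$, $\omega_j\in\R$ and unit vectors $u_j$ with $\|(H_{k_j}-i\omega_j)u_j\|\le C\nu_j$. Pair with $u_j$. The real part bounds $\|\Delta_{k_j}u_j\|$, and hence $k_j$. The imaginary part then bounds $\omega_j$. Along a subsequence, $k_j=k$, $\omega_j\to\omega$, and $u_j\to u$ weakly in $H^2$ and strongly in $L^2$. In the limit, $(2\pi k\cdot V-\omega)u=0$. Since $u$ is continuous and nonzero, $V$ has a plateau.

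(ii) Let $q=2\pi k\cdot V-\omega$ vanish a.e.\ on a nonempty open set $O$. The Hermitian form
\[
\mathfrak a(u,w)=\mu\langle\Delta_ku,\Delta_kw\rangle+\langle\Delta_ku,w\rangle+\mu^{-1}\langle u,w\rangle
\]
is coercive on $H^2$. Let $W=\{u\in H^2:qu=0\}$. For $g\in L^2$, define $\cR_0g\in W$ by $\mathfrak a(\cR_0g,w)=\langle g,w\rangle$ for all $w\in W$. The operator $\cR_0$ is compact and self-adjoint on $L^2$. Fix a nonzero $u\in C_c^\infty(O)$. If $\mu<\mu_0:=-\langle\Delta_ku,u\rangle/\|\Delta_ku\|^2$, then $\mathfrak a(u,u)<\mu^{-1}\|u\|^2$. Hence $\cR_0$ has an eigenvalue larger than $\mu$.

We claim that, as $\nu\to0$,
\[
\cR_\nu:=\big(\mu\Delta_k^2+\Delta_k+\mu^{-1}+iq/\nu\big)^{-1}\to\cR_0\quad\text{in norm}.
\]
Let $\nu_j\to0$ and $g_j\rightharpoonup g$ in $L^2$. By coercivity, $u_j=\cR_{\nu_j}g_j$ is bounded in $H^2$. Multiplying its equation by $\nu_j$ shows that every weak limit lies in $W$. Testing with $w\in W$ identifies the limit as $\cR_0g$. Thus $\|(\cR_{\nu_j}-\cR_0)g_j\|\to0$, which proves the claim.

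Isolated eigenvalues persist under small perturbations in norm. So, for small $\nu$, $\cR_\nu$ has an eigenvalue $\zeta$ with $\re\zeta^{-1}<\mu^{-1}$. Then $i\omega+\nu(\zeta^{-1}-\mu^{-1})$ is an eigenvalue of $\cL_k$ with negative real part, and Lemma \ref{slow} applies with $\gamma=0$.
\end{proof}

We turn to Theorem \ref{rate}. Part (a) of the next lemma follows the resolvent method of \cite{Wei,CZG}. Part (b) is the refinement that will produce an eigenvalue.

\begin{lem}\label{resolv}
Assume \eqref{type}. Let $q=\theta\cdot V-\omega$ with $|\theta|=1$ and $\omega\in\R$. Set $Q=\epsilon\Delta_k^2+iq$ and $\Lambda_0=\epsilon^{m/(m+4)}$. There are $\epsilon_0,\delta,C>0$, independent of $\theta,\omega,k$, such that for $0<\epsilon\le\epsilon_0$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\|Qu\|\ge\delta\Lambda_0\|u\|$ for all $u\in H^4(\T)$;
\item for each $\Lambda\ge\Lambda_0$ there is a set of at most $C(\Lambda/\Lambda_0)^{3/4}$ points such that $\|Qu\|\ge\delta\Lambda\|u\|$ for all $u\in H^4(\T)$ vanishing on it.
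\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{type} and compactness, $\T$ splits into a fixed number of arcs, on each of which some $|q^{(j)}|$ with $1\le j\le m$ is bounded below, uniformly in $\theta$. By Rolle's theorem, $q$ takes each value a bounded number of times. The classical sublevel set estimate gives $|\{|q|\le\Lambda\}|\le C\Lambda^{1/m}$.

Let $\Lambda\ge\Lambda_0$ and $\ell=(\epsilon/\Lambda)^{1/4}\le\epsilon^{1/(m+4)}$. Let $\Sigma$ be the union of $\{|q|\le\Lambda\}$ and the $\ell$-neighborhood of the zeros of $q$. It has a bounded number of components and, since $m\ge2$,
\begin{equation}\label{size}
|\Sigma|\le C(\Lambda^{1/m}+\ell)\le C\ell\,(\Lambda/\Lambda_0)^{3/4}.
\end{equation}
Multiplying the sign of $q$ by a cutoff at each zero, we get a smooth real function $\chi$ with $\chi q\ge0$, with $|\chi|\le1$, with $|\chi|=1$ off $\Sigma$, and with $|\chi^{(j)}|\le C\ell^{-j}$ for $j=1,2$.

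Normalize $\|u\|=1$ and put $\rho=\|Qu\|/\Lambda$. The real part of $\langle Qu,u\rangle$ gives $\ell^4\|\Delta_ku\|^2\le\rho$. Since $\|u'\|^2\le\|\Delta_ku\|$, also $\ell\|u'\|\le\rho^{1/4}$. The imaginary part of $\langle Qu,\chi u\rangle$ gives
\[
\int\chi q|u|^2\le\|Qu\|+\epsilon\|\Delta_ku\|\,\|2\chi'u'+\chi''u\|.
\]
Dividing by $\Lambda$, we obtain
\begin{equation}\label{out}
\int_{\T\setminus\Sigma}|u|^2\le\rho+C\rho^{1/2}(1+\rho^{1/4}).
\end{equation}

For (a), take $\Lambda=\Lambda_0$. By \eqref{size} and $\|u\|_{L^\infty}^2\le1+2\|u'\|$,
\[
\int_\Sigma|u|^2\le C\ell+C\rho^{1/4}.
\]
For (b), cover $\Sigma$ by at most $C(\Lambda/\Lambda_0)^{3/4}$ nonoverlapping arcs of length at most $\ell$, and let $u$ vanish at their endpoints. Then
\[
\int_\Sigma|u|^2\le\ell^2\|u'\|^2\le\rho^{1/2}.
\]
In either case, adding \eqref{out} and using $\|u\|=1$ bounds $\rho$ from below, provided $\epsilon_0$ is small.
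\end{proof}

\begin{proof}[Proof of Theorem \ref{rate}]
Let $\lambda=\nu^{m/(m+4)}$.

(i) The operator $(H_k-i\omega)/(2\pi|k|)$ has the form $Q$, with $\theta=k/|k|$ and $\epsilon=\mu\nu/(2\pi|k|)$. Lemma \ref{resolv}(a) gives $\Psi(H_k)\ge\delta'|k|^{4/(m+4)}\lambda$ for some $\delta'>0$. The claim follows from \eqref{wei}, since $\nu/\lambda\to0$.

(ii) Fix $k,y_0$ as in the statement and let $\omega=2\pi k\cdot V(y_0)$. We find an eigenvalue of $\cL_k$ within distance $C\lambda$ of $i\omega$ by a trace argument. For a related use of Schatten classes, see \cite{AH}. Put $\mathcal M=\cL_k+\lambda-i\omega$. For small $\nu$ we have $\nu/\mu\le\lambda$, and therefore
\begin{equation}\label{acc}
\re\langle\mathcal Mu,u\rangle\ge\frac{\mu\nu}2\|\Delta_ku\|^2+\frac\lambda2\|u\|^2 .
\end{equation}
Let $\cR=\mathcal M^{-1}$ and $\cR'=(H_k+\lambda-i\omega)^{-1}$.

By accretivity, $\|\cR'\|\le1/\lambda$ and $\|(H_k+\lambda-i\omega)u\|\ge\|(H_k-i\omega)u\|$. By Lemma \ref{resolv}(b), for each $\Lambda\ge\lambda$ the norm of $\cR'$ is at most $C/\Lambda$ on a subspace of codimension at most $C(\Lambda/\lambda)^{3/4}$. Its singular values thus satisfy $s_j(\cR')\le C\lambda^{-1}j^{-4/3}$. Next, $\cR=\cR'(I-\nu\Delta_k\cR)$, and \eqref{acc} gives $\|\nu\Delta_k\cR\|\le2$. Hence
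\[
s_j(\cR)\le C\lambda^{-1}j^{-4/3}.
\]

Let $\zeta_j$ be the eigenvalues of $\cR$, repeated according to algebraic multiplicity, and let $r$ be its spectral radius. We use Lidskii's theorem, $\operatorname{tr}\cR=\sum\zeta_j$, and Weyl's inequality, $\sum|\zeta_j|^p\le\sum s_j(\cR)^p$ for $p>0$ (see \cite{GK}). With $p=7/8$, they give
\[
\re\operatorname{tr}\cR\le r^{1/8}\sum_js_j(\cR)^{7/8}\le Cr^{1/8}\lambda^{-7/8}.
\]

For a lower bound, let $u$ be a bump function of width $\ell=\nu^{1/(m+4)}$ centered at $y_0$, with $\|u\|=1$. Then $g=\mathcal Mu$ satisfies $\|g\|\le C(\nu\ell^{-4}+\ell^m+\lambda)\le C\lambda$. By \eqref{acc}, the self-adjoint part of $\cR$ is nonnegative, so
\[
\re\operatorname{tr}\cR\ge\frac{\re\langle\cR g,g\rangle}{\|g\|^2}=\frac{\re\langle u,\mathcal Mu\rangle}{\|g\|^2}\ge\frac1{C\lambda}.
\]
The two bounds give $r\ge1/(C\lambda)$. Thus $\cL_k$ has an eigenvalue $z$ with $|z+\lambda-i\omega|\le C\lambda$, and in particular $\re z<C\lambda$. Apply Lemma \ref{slow} with $\gamma=C\lambda$. Increasing $C$ makes the upper limit infinite.
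\end{proof}

\end{document}
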